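\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}

\title{The longest spectral gap interval for regular graphs\\ of large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every sufficiently large $d$, the longest subinterval of $[-d,d]$ that is avoided by the spectra of infinitely many connected $d$-regular graphs. It is unique, its left endpoint is $\sqrt3-1$, and its length is $d+1-\sqrt3-6/d+O(d^{-2})$. We also find all the graphs with no eigenvalues in this interval. Apart from finitely many for each $d$, they consist of copies of $K_{d+1}$ linked together three at a time. The proof starts from the observation of Guo and Royle that an eigenvalue-free interval makes a quadratic polynomial in the adjacency matrix positive semidefinite. We show that the graph splits into dense clusters, and that the edges and non-edges at which it differs from a union of cliques form a signed graph with very restricted local structure. A case analysis, carried out by hand, then identifies this signed graph.
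\end{abstract}

\section{Introduction}

A \emph{spectral gap interval} for $d$-regular graphs is an open interval $(a,b)\subseteq[-d,d]$ such that infinitely many connected $d$-regular graphs have no adjacency eigenvalues in $(a,b)$. The best-known examples lie at the two ends of the spectrum, where expanders give gaps below $d$ (see Hoory, Linial and Wigderson \cite{HLW}) and line graphs give the gap $(-d,-2)$.

Koll\'ar and Sarnak \cite{KS} began the systematic study of these intervals for cubic graphs, and in particular of how long they can be. They proved that a spectral gap interval inside $(-1-\sqrt2,1+\sqrt2)$ has length at most $2$, remarked that the restriction on its position can be removed, and showed that $(-1,1)$ and $(-2,0)$ both attain the bound. (The first of these had been found earlier by Guo and Mohar \cite{GM}.) Guo and Royle \cite{GR1,GR2} then classified the cubic graphs avoiding each of these two intervals, and Huang and Jiang \cite{HJ} extended the first classification to subcubic graphs.

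Much less is known when $d>3$. Zhang, Chen and Chen \cite{ZCC} showed that if each vertex of a $d$-regular graph is replaced by a copy of $K_d$, then the new eigenvalues are $0$, $-2$ and the solutions of $x^2-(d-2)x-d=\lambda$, where $\lambda$ is an old eigenvalue. So $(0,d-2)$ is a spectral gap interval, and performing the replacement twice gives the longer interval
\begin{equation}\label{eq:old}
\Bigl(0,\ \tfrac12\bigl(d-2+\sqrt{d^2-4}\,\bigr)\Bigr),
\end{equation}
whose length is just below $d-1$. Mim \cite{Mim} recently used more general replacements to show that every point of $[-d,d)$ can be gapped by $d$-regular expanders, extending another theorem of Koll\'ar and Sarnak. In the other direction there is an elementary upper bound of $d+1$ on the length (see Section~\ref{sec:overview}). As far as we are aware, the greatest length of a spectral gap interval was not known for any $d>3$, or even to within $o(1)$ as $d\to\infty$.

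In this paper we solve this problem exactly for all sufficiently large $d$. The cubic case and \eqref{eq:old} both suggest the answer $d-1$, but this turns out to be too small.

The extremal graphs are constructed as follows. A \emph{template} is a connected $3$-uniform hypergraph $\HH$, with repeated triples allowed, in which every point lies in one or two triples. (For example, the edges of a connected cubic graph are the points of a template, with one triple for each vertex.) For $d\geq3$, take a copy of $K_{d+1}$ for each point of $\HH$. For each triple choose an edge in each of its three cliques, say $u_1u_1'$, $u_2u_2'$ and $u_3u_3'$, in such a way that all of the chosen edges are disjoint. Delete these three edges and add $u_1'u_2$, $u_2'u_3$ and $u_3'u_1$, as in Figure~\ref{fig:hex}. The result is a connected $d$-regular graph $X_d(\HH)$, which up to isomorphism does not depend on the choices.

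\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,vertex/.style={circle,draw,fill=white,inner sep=0.7mm}]
\foreach \j in {1,2,3}{
 \draw[fill=black!8] ({120*\j-30}:2.1) circle (1.3);
 \node at ({120*\j-30}:2.6) {$K_{d+1}$};
 \node[vertex] (a\j) at ({120*\j-52}:1.55) {};
 \node[vertex] (b\j) at ({120*\j-8}:1.55) {};
 \draw[blue,dashed,thick] (a\j)--(b\j);}
\draw[red,very thick] (b1)--(a2) (b2)--(a3) (b3)--(a1);
\end{tikzpicture}
\caption{One triple of $X_d(\HH)$, with deleted edges dashed and added edges solid}
\label{fig:hex}
\end{figure}

Put $\alpha=\sqrt3-1$, and let $\beta=\beta(d)$ be the largest root of
\[
(x-d)(x^2+2x-2)+6(x-1).
\]
This polynomial takes the value $-(d-3)^2$ at $x=d-1$ and is positive for $x\geq d$. So $d-1\leq\beta<d$, and it follows that $\beta=d-6/d+O(d^{-2})$. Our main results are the following two theorems.

\begin{theorem}\label{thm:longest}
For all sufficiently large $d$, the interval $(\alpha,\beta)$ is a spectral gap interval for $d$-regular graphs, and every other spectral gap interval is strictly shorter.
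\end{theorem}

\begin{theorem}\label{thm:class}
For all sufficiently large $d$, a connected $d$-regular graph $G$ has no eigenvalues in $(\alpha,\beta)$ if and only if $G\cong X_d(\HH)$ for some template $\HH$, or $G$ is a complete multipartite graph with equal parts (possibly of size one), or $G$ is the complement of a disjoint union of $3$-cycles and $5$-cycles.
\end{theorem}

Some lower bound on $d$ is necessary, and we do not determine the longest interval for small valencies.

Section~\ref{sec:overview} fixes notation and outlines the argument. In Section~\ref{sec:graphs} we find the spectrum of $X_d(\HH)$. Section~\ref{sec:char} shows that no other large graph has so long a gap, and Section~\ref{sec:conc} discusses what remains open.

\section{Overview}\label{sec:overview}

From now on $G$ is a connected $d$-regular graph on $n$ vertices, with adjacency matrix $A$ and with no eigenvalues in $(a,b)\subseteq[-d,d]$. We write $e_v$ for the standard basis vector of a vertex $v$, and $\one_U$ for the characteristic vector of a set $U$. If $U$ is non-empty then $\bar\one_U=\one_U/|U|$.

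Following Guo and Royle \cite{GR1,GR2}, we use the fact that
\[
M=(A-aI)(A-bI)
\]
is positive semidefinite. Its entries are
\[
M_{uv}=\begin{cases}
d+ab, & u=v;\\
|N(u)\cap N(v)|-a-b, & u\sim v;\\
|N(u)\cap N(v)|, & \text{otherwise.}
\end{cases}
\]
The diagonal gives $-ab\leq d$, and hence $b-a\leq d+1$. It also shows that a long gap can lie in only two places.

\begin{lemma}\label{lem:position}
If $d>10$ and $b-a\geq d-\frac34$, then $(a,b)$ contains either $(\frac34,d-2)$ or $(-d+2,-\frac34)$.
\end{lemma}

\begin{proof}
We have $a\leq\frac34$ and $b\geq-\frac34$. If $a\geq-\frac54$ then $b\geq d-2$, and if $b\leq\frac54$ then $a\leq-d+2$. Otherwise $-ab>\frac54(d-2)>d$, which is impossible.
\end{proof}

For cubic graphs the possible neighbourhoods of a short cycle can be listed and tested against $M$. For large $d$ we need a different way to obtain a bounded problem. Suppose that $V(G)$ is partitioned into sets called \emph{clusters}. Let $J$ be the $01$-matrix with $J_{uv}=1$ when $u$ and $v$ lie in the same cluster, and define $\Sigma$ by
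\begin{equation}\label{eq:sigma}
A=J-I-\Sigma.
\end{equation}
We view $\Sigma$ as a signed graph. Its \emph{blue} edges (with entry $1$) are the non-edges of $G$ inside clusters, and its \emph{red} edges (with entry $-1$) are the edges of $G$ between clusters. For a vector $x$ we write $s_C$ for the sum of its entries on the cluster $C$, so that
\[
x^TJx=\sum_C s_C^2,\qquad \|Jx\|^2=\sum_C|C|s_C^2.
\]

If the clusters are nearly cliques of order $d$ and $b$ is close to $d$, then the small principal submatrices of $M/d$ are close to those of $\Sigma+(1+a)I$. So we expect the forbidden configurations to be the small signed graphs with least eigenvalue below $-1-a$. The first half of Section~\ref{sec:char} constructs the clusters and proves this, without assuming that they are nearly cliques. The second half shows that only two kinds of component of $\Sigma$ can then contain a red edge, and uses $M$ again to exclude one of them.

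Several ingredients have precedents. We find the clusters from a spectral embedding, which is a standard tool in graph partitioning (see Lee, Oveis Gharan and Trevisan \cite{LOT}). Replacing large cliques by a small auxiliary matrix goes back to Hoffman \cite{Hof}. Signed graphs with least eigenvalue greater than $-2$ were classified by Greaves et al.\ \cite{GKMST}, and the bound $\sqrt3$ for signed graphs arises in the work of Jiang et al.\ \cite{JTYZZ} on two-distance sets. We do not use the results of these papers.

\section{The graphs}\label{sec:graphs}

Let $d\geq3$, let $\HH$ be a template with $k$ points and $t$ triples, and take the $k$ copies of $K_{d+1}$ as the clusters of $X_d(\HH)$. Then $\Sigma$ consists of isolated vertices and $t$ \emph{hexagons}, by which we always mean $6$-cycles whose edges are alternately blue and red.

A hexagon has an odd number of red edges, so its eigenvalues are $0$, $\sqrt3$ and $-\sqrt3$, each with multiplicity two. In the order $u_1,u_1',u_2,u_2',u_3,u_3'$, an eigenvector for $-\sqrt3$ is
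\begin{equation}\label{eq:hexvec}
\bigl(-1-\sqrt3,\ 1,\ -1,\ 1+\sqrt3,\ 2+\sqrt3,\ -2-\sqrt3\,\bigr).
\end{equation}
It has squared norm $24+12\sqrt3$, and its sums on the three clusters are $-\sqrt3$, $\sqrt3$ and $0$.

Let $\Lambda$ be the Laplacian matrix of the multigraph obtained from $\HH$ by replacing each triple with a triangle. A triangle has largest Laplacian eigenvalue $3$ and each point is in at most two triples, so the eigenvalues $\ell_1,\ldots,\ell_k$ of $\Lambda$ lie in $[0,6]$. Put
\[
p_\ell(x)=(x-d)(x^2+2x-2)+\ell(x-1).
\]

\begin{theorem}\label{thm:charpoly}
The characteristic polynomial of $X_d(\HH)$ is
\[
(x+1)^{n-4t-k}\,(x^2+2x-2)^{2t-k}\prod_{j=1}^k p_{\ell_j}(x).
\]
\end{theorem}

\begin{proof}
Let $S$ be the $n\times k$ matrix whose columns are the characteristic vectors of the clusters, so that $J=SS^T$ and $S^TS=(d+1)I$. If $uv$ is a red edge with $u\in C$ and $v\in C'$, then $(\Sigma Sf)_u=f_C-f_{C'}$ for every $f\in\mathbb{R}^k$. Hence $S^T\Sigma S=\Lambda$ and $S^T\Sigma^2S=2\Lambda$.

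Put $y=x+1$. As $\Sigma^3=3\Sigma$, we have
\[
(yI+\Sigma)^{-1}=\frac1yI+\frac{\Sigma^2-y\Sigma}{y(y^2-3)}.
\]
Therefore
\begin{align*}
\det(xI-A)&=\det(yI+\Sigma)\,\det\bigl(I-S^T(yI+\Sigma)^{-1}S\bigr)\\
&=y^{n-4t}(y^2-3)^{2t}\prod_{j=1}^k\frac{(y-d-1)(y^2-3)+\ell_j(y-2)}{y(y^2-3)},
\end{align*}
which is the stated expression.
\end{proof}

\begin{theorem}\label{thm:gap}
The graph $X_d(\HH)$ has no eigenvalues in $(\alpha,\beta)$. For fixed $d$ and $k\to\infty$, it has eigenvalues tending to $\alpha$ and eigenvalues tending to $\beta$.
\end{theorem}

\begin{proof}
The roots of $x^2+2x-2$ are $\alpha$ and $-1-\sqrt3$. Let $0\leq\ell\leq6$. If $\alpha<x\leq1$ then $p_\ell(x)<0$ by inspection. As $p_6(-\frac12)>0>p_6(1)$, the only root of $p_6$ greater than $1$ is $\beta$. So $p_\ell(x)\leq p_6(x)<0$ for $1<x<\beta$, and the first statement follows.

The multigraph defining $\Lambda$ has maximum degree at most four, so its diameter $r$ tends to infinity with $k$. Take a geodesic $c_0,\ldots,c_r$ and triples $T_j\supseteq\{c_{j-1},c_j\}$. These triples are distinct, and their third points are off the geodesic. Let $f(c_j)=(-1)^j$, with $f=0$ elsewhere. Each $T_j$ contributes $6$ to $f^T\Lambda f$, so the largest eigenvalue $\ell$ of $\Lambda$ is at least $6r/(r+1)$. The largest root of $p_\ell$ is an eigenvalue of $X_d(\HH)$, and it tends to $\beta$.

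Next place a copy of \eqref{eq:hexvec} on the hexagon of each $T_j$, with sum $-\sqrt3$ on the cluster of $c_{j-1}$ and $\sqrt3$ on that of $c_j$. The resulting vector $x$ has sum zero on all clusters except those of $c_0$ and $c_r$. By \eqref{eq:sigma} we have $\|(A-\alpha I)x\|^2=\|Jx\|^2=6(d+1)$, while $\|x\|^2\geq r$. So some eigenvalue is within $\sqrt{6(d+1)/r}$ of $\alpha$.
\end{proof}

\section{The characterisation}\label{sec:char}

Throughout this section we assume that $d$ is large and that
\begin{equation}\label{eq:long}
b-a\geq\beta-\alpha.
\end{equation}
Asymptotic notation refers to $d\to\infty$. The implied bounds depend only on $d$, and not on $G$, the interval or any chosen vertices. A vector is $o(1)$ if its norm is.

As $\alpha<\frac34$, Lemma~\ref{lem:position} applies. Put $\eps=1$ if $(a,b)$ contains $(\frac34,d-2)$, and $\eps=-1$ otherwise. In both cases $\eps A$ has no eigenvalues in $(\frac34,d-2)$.

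\subsection{Cores}

In this subsection we find dense subgraphs of $G$ on which a spectral embedding is almost constant up to sign.

Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of $\eps A$ with eigenvalues in $[d-2,d]$. Put $\gamma(x)=\sqrt d\,\Pi x$, and write $\gamma_v=\gamma(e_v)$ and $g_v=\|\gamma_v\|^2$. All other eigenvalues of $\eps A$ are at most $\frac34$, so every vector $x$ satisfies
\begin{equation}\label{eq:test}
\eps\,x^TAx\leq\tfrac34\|x\|^2+\|\gamma(x)\|^2.
\end{equation}
For each vertex $v$ let $D_v=\{u:|\langle\gamma_u,\gamma_v\rangle|\geq\frac1{30}\}$.

\begin{lemma}\label{lem:basic}
For every vertex $v$,
\begin{enumerate}
\item[(a)] $\frac18\leq g_v\leq1+o(1)$;
\item[(b)] $\bigl\|\eps\sum_{u\sim v}\gamma_u-d\gamma_v\bigr\|\leq2\|\gamma_v\|$;
\item[(c)] $\sum_u\langle\gamma_u,\gamma_v\rangle^2=dg_v$, and so $|D_v|=O(d)$.
\end{enumerate}
\end{lemma}

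\begin{proof}
Note that $\langle\gamma_u,\gamma_v\rangle=d\,\Pi_{uv}$. Comparing eigenvalues shows that both
\[
A^2-(d-2)^2\Pi\qquad\text{and}\qquad 2d^2\Pi-(\eps A+dI)(\eps A-\tfrac34I)
\]
are positive semidefinite, and their diagonal entries give (a). The vector in (b) is $(\eps A-dI)\gamma_v$, and $\eps A-dI$ has norm at most $2$ on the image of $\Pi$. Part (c) follows from $\Pi^2=\Pi$.
\end{proof}

Define
\[
E_u=\sum_{z\sim u}\|\eps\gamma_z-\gamma_u\|^2.
\]
The next lemma, a discrete Caccioppoli inequality, shows that $E_u$ is rarely large.

\begin{lemma}\label{lem:energy}
For every vertex $w$ we have $\sum_u\langle\gamma_u,\gamma_w\rangle^2E_u=O(d)$.
\end{lemma}

\begin{proof}
Expanding $E_u$ and using Lemma~\ref{lem:basic}(b) gives $E_u\leq((A-dI)g)_u+4g_u$. Put $f_u=\langle\gamma_u,\gamma_w\rangle$ and $q_u=f_u^2$. Then $f$ lies in the image of $\Pi$ and $\|f\|^2=O(d)$. Also
\[
((A-dI)q)_u=\sum_{z\sim u}(\eps f_z-f_u)^2-2f_u\,((dI-\eps A)f)_u,
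\]
and so
\[
\sum_u\bigl|((A-dI)q)_u\bigr|\leq2f^T(dI-\eps A)f+2\|f\|\,\|(dI-\eps A)f\|\leq8\|f\|^2.
\]
Hence $\sum_uq_uE_u\leq g^T(A-dI)q+4g^Tq\leq12\|f\|^2\max_ug_u=O(d)$.
\end{proof}

Call a vertex $u$ \emph{good} if $E_u\leq\sqrt d$, and \emph{bad} otherwise. By Lemma~\ref{lem:energy}, each set $D_w$ contains $O(\sqrt d)$ bad vertices. Call an edge $uz$ \emph{short} if $\|\eps\gamma_z-\gamma_u\|\leq d^{-1/8}$. Let $G^*$ be the graph formed by the good vertices and the short edges between them. The components of $G^*$ are the \emph{cores}.

\begin{lemma}\label{lem:cores}
There is at least one core, and $G^*$ has minimum degree $d-O(d^{3/4})$. Each core has $O(d)$ vertices and has diameter $O(1)$ in $G^*$.
\end{lemma}

\begin{proof}
The weights $\langle\gamma_u,\gamma_w\rangle^2$ in Lemma~\ref{lem:energy} have sum at least $d/8$. So some vertex $u$ has $E_u=O(1)$, and is good.

Let $w$ be good. At most $d^{3/4}$ of the edges at $w$ are not short. The other ends of the short edges lie in $D_w$, so only $O(\sqrt d)$ of them are bad. This gives the minimum degree.

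Put $r=\lfloor d^{1/8}/50\rfloor$. If $u$ is within distance $r$ of $w$ in $G^*$, then $\gamma_u$ is within $\frac1{50}$ of $\pm\gamma_w$, and so $u\in D_w$. Suppose that some vertex has distance exactly $j<r$ from $w$. Taking every third vertex of a geodesic gives at least $j/3$ disjoint neighbourhoods in $G^*$, each of size at least $d/2$ and contained in $D_w$. Thus $j=O(1)$. As $r\to\infty$, the core of $w$ has bounded diameter and is contained in $D_w$.
\end{proof}

\subsection{Intervals near $-d$}

Here we show that the case $\eps=-1$ occurs only for small graphs.

\begin{lemma}\label{lem:negative}
If $\eps=-1$ then $n=O(d)$.
\end{lemma}

\begin{proof}
Take a vertex $w$ in a core. By Lemma~\ref{lem:cores} this core is the disjoint union of a set $Z$ on which $\gamma_u=\gamma_w+o(1)$ and a set $Y$ on which $\gamma_u=-\gamma_w+o(1)$. Its short edges join $Z$ to $Y$, so each vertex of either set has $d-o(d)$ neighbours in the other. Applying \eqref{eq:test} to $e_u-e_{u'}$, where $u,u'\in Z$, shows that $Z$ is an independent set.

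Suppose that some vertex $v$ has a set $U$ of four neighbours in $Z$ and a set $U'$ of four non-neighbours in $Z$. Then $x=e_v-\frac12(\one_U-\one_{U'})$ has $-x^TAx=4$, $\|x\|^2=3$ and $\gamma(x)=\gamma_v+o(1)$, contrary to \eqref{eq:test}. So every vertex is adjacent to at most three vertices of $Z$, or to all but at most three. The same holds for $Y$.

Let $Y^*$ be the set of vertices adjacent to all but at most three vertices of $Z$, and define $Z^*$ from $Y$ in the same way. Counting edges shows that both sets have size $O(d)$. As $G$ is connected and $Z\subseteq Z^*$, it is enough by symmetry to show that every neighbour $v$ of a vertex $u\in Z^*$ lies in $Y^*$.

If not, then $v$ has at most three neighbours in $Z$. All but $o(d)$ neighbours of $u$ are in $Y$, and all but $o(d)$ neighbours of each vertex of $Y$ are in $Z$. Hence $(A^3)_{uv}=o(d^2)$. The polynomial $x+\frac34+(5x^2-x^3)/d^2$ is non-negative on $[-d,-d+2]$ and on $[-\frac34,d]$, so
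\[
M'=A+\tfrac34I+(5A^2-A^3)/d^2
\]
is positive semidefinite. But its diagonal entries are at most $\frac34+\frac5d$ and $M'_{uv}\geq1-o(1)$, which gives a negative principal minor of order two.
\end{proof}

\subsection{Intervals near $d$}

From here until the final proofs we assume that $\eps=1$. Then $\gamma_u$ varies by $o(1)$ on each core. Also $d+ab\geq0$ and \eqref{eq:long} give
\begin{equation}\label{eq:arange}
-2\leq a\leq\alpha+o(1).
\end{equation}
We first extend the cores to a partition of $V(G)$.

\begin{lemma}\label{lem:nbhd}
Every vertex $v$ has $O(\sqrt d)$ bad neighbours, and $N(v)$ meets $O(1)$ cores.
\end{lemma}

\begin{proof}
Choose a maximal set $U\subseteq N(v)$ whose vectors $\gamma_u$ have pairwise inner products at most $\frac1{20}$. Suppose that $U$ contains twenty vertices $u_1,\ldots,u_{20}$, and put $x=e_v+\frac1{10}\sum_je_{u_j}$. Then $x^TAx\geq4$ and $\|x\|^2=1.2$, while
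\[
\|\gamma(x)\|^2\leq2g_v+\tfrac2{100}\Bigl\|\sum_j\gamma_{u_j}\Bigr\|^2\leq2+\tfrac2{100}(20+19)+o(1).
\]
This contradicts \eqref{eq:test}, so $|U|<20$.

By maximality, each $z\in N(v)$ has $\langle\gamma_z,\gamma_u\rangle>\frac1{20}$ for some $u\in U$. Then $D_u$ contains $z$, and also the core of $z$ if $z$ is good. The lemma follows because $D_u$ has $O(d)$ vertices, $O(\sqrt d)$ of which are bad, and each core has at least $d/2$ vertices.
\end{proof}

\begin{lemma}\label{lem:clusters}
The vertices of $G$ can be partitioned into clusters of size $O(d)$ so that every vertex has $d-o(d)$ neighbours in its own cluster, and $\gamma_u-\gamma_v=o(1)$ whenever $u$ and $v$ lie in the same cluster.
\end{lemma}

\begin{proof}
For each core $C$, let $\gamma_C$ be the vector of one of its vertices. Let $v$ be a bad vertex, put $\theta_C=|N(v)\cap C|/d$, and call $C$ \emph{heavy} if $\theta_C\geq d^{-1/8}$. Lemmas~\ref{lem:basic}(b) and \ref{lem:nbhd} show that there are $O(1)$ heavy cores, and that
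\begin{equation}\label{eq:heavy}
\sum_{C\text{ heavy}}\theta_C=1-o(1),\qquad \gamma_v=\sum_{C\text{ heavy}}\theta_C\gamma_C+o(1).
\end{equation}
We claim that only one core is heavy. Given this, we add each bad vertex to its heavy core, and \eqref{eq:heavy} gives the statements about neighbours and vectors. Each cluster then lies in some $D_w$, and so has size $O(d)$.

Suppose that there are at least two heavy cores. Let $C$ be one of them, and write $\theta=\theta_C$, $U=N(v)\cap C$ and $W=C\setminus U$. Since $d^{-1/8}\leq\theta\leq1-d^{-1/8}$ and $|C|\geq d-O(d^{3/4})$, both $U$ and $W$ have at least $\frac12d^{7/8}$ vertices. Put
\[
y_C=(1-\theta)\bar\one_U-\bar\one_W,\qquad p=\bar\one_U^TA\bar\one_W,\qquad p'=\bar\one_W^TA\bar\one_W.
\]
Counting the neighbours of vertices of $U$ and of $W$ gives $p|W|\leq d$ and $p|U|+p'|W|\geq d-O(d^{3/4})$. As $p\leq1$, it follows that
\[
p'\geq(1-\theta)\frac{d}{|W|}-o(1)\geq(1-\theta)p-o(1).
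\]
Therefore
\[
2e_v^TAy_C+y_C^TAy_C\geq2(1-\theta)-2(1-\theta)p+p'\geq1-\theta-o(1).
\]
If $C'$ is another heavy core then $y_C^TAy_{C'}=o(1)$, because each vertex of $C$ has $O(d^{3/4})$ neighbours in $C'$ and the entries of $y_{C'}$ are $O(d^{-7/8})$.

Now let $x=e_v+\sum_Cy_C$, where the sum is over the heavy cores. Then
\[
x^TAx\geq\sum_C(1-\theta_C)-o(1)\geq1-o(1).
\]
On the other hand $\|x\|^2=1+o(1)$, and $\gamma(x)=o(1)$ by \eqref{eq:heavy}. This contradicts \eqref{eq:test}.
\end{proof}

We fix this partition and define $J$ and $\Sigma$ as in \eqref{eq:sigma}. The next two lemmas relate $\Sigma$ to the two endpoints of the interval.

\begin{lemma}\label{lem:a}
Every principal submatrix of $\Sigma$ of order at most seven has least eigenvalue at least $-1-a-o(1)$.
\end{lemma}

\begin{proof}
Let $x$ be a unit vector with at most seven non-zero entries. Put $y=\sum_Cs_C\bar\one_C$ and $x'=x-y$. Then $\gamma(x')=o(1)$ and $\|x'\|^2=1+o(1)$. Since the eigenvalues of $A$ below $d-2$ are at most $a$, we have
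\[
x'^TAx'\leq a\|x'\|^2+(d-a)\|\Pi x'\|^2=a+o(1).
\]
The entries of $A\bar\one_C$ are $d/|C|+o(1)$ on $C$ and $o(1)$ elsewhere. So both $x^TAy$ and $y^TAy$ are equal to $\sum_Cs_C^2d/|C|+o(1)$. As $d/|C|\leq1+o(1)$, this gives
\[
x'^TAx'\geq x^TAx-\sum_Cs_C^2-o(1)=-1-x^T\Sigma x-o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:b}
If $f\neq0$ is constant on each cluster, then
\[
d-b\geq\frac{1-o(1)}{\|f\|^2}\sum_{uv\ \mathrm{red}}(f_u-f_v)^2.
\]
\end{lemma}

\begin{proof}
Put $L=dI-A$. Then $Lf=L'f$, where $L'$ is the Laplacian matrix of the graph of red edges, and the displayed sum is $f^TLf$. The red graph has maximum degree $o(d)$, so $\|Lf\|^2\leq o(d)f^TLf$. The result now follows from
\[
0\leq f^TMf=\|Lf\|^2-(2d-a-b)f^TLf+(d-a)(d-b)\|f\|^2
\]
and $2d-a-b\geq d-a$.
\end{proof}

\begin{lemma}\label{lem:one}
If there is only one cluster, then $n=O(d)$ and the second largest eigenvalue of $G$ is at most $a$.
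\end{lemma}

\begin{proof}
The bound on $n$ is part of Lemma~\ref{lem:clusters}. Suppose that the image of $\Pi$ contains a unit vector $\phi$ orthogonal to the all-ones vector. Its entries $\phi_u=\langle\phi,\gamma_u\rangle/\sqrt d$ have sum zero and differ by $o(d^{-1/2})$. So $\|\phi\|^2=o(n/d)=o(1)$, which is absurd.
\end{proof}

\subsection{Forbidden configurations}

We now assume that there are at least two clusters, so that $\Sigma$ has a red edge. To avoid confusion with adjacency in $G$, we say that two vertices are \emph{joined} if they are adjacent in $\Sigma$. Degrees, paths, cycles and induced subgraphs now refer to $\Sigma$.

Let $N^+(u)$ and $N^-(u)$ be the sets of blue and red neighbours of $u$, with sizes $d^+(u)$ and $d^-(u)$. If $u$ lies in the cluster $C$, then \eqref{eq:sigma} gives
\[
i_u:=d^+(u)-d^-(u)=|C|-d-1.
\]

\begin{lemma}\label{lem:hyp}
We have $i_u\geq0$ for every $u$, and every principal submatrix of $Q=\Sigma+\sqrt3I$ of order at most seven is positive semidefinite.
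\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:a} to a red edge gives $a\geq-o(1)$, and so $d-b\leq\alpha+o(1)$ by \eqref{eq:long}. If $|C|\leq d$ then every vertex of $C$ is on a red edge, and Lemma~\ref{lem:b} with $f=\one_C$ gives $d-b\geq1-o(1)$. This contradiction proves the first statement.

By Lemma~\ref{lem:a} and \eqref{eq:arange}, the submatrices of $\Sigma$ in question have least eigenvalue at least $-\sqrt3-o(1)$. There are only finitely many signed graphs on at most seven vertices, so for large $d$ the error term can be dropped.
\end{proof}

Write $K(j;k,l)$ for the graph obtained from disjoint cliques $K_j$, $K_k$ and $K_l$ by joining every vertex of $K_j$ to all the other vertices. The \emph{diamond} is $K(2;1,1)$, whose vertices of degree three form its \emph{spine} and whose other two vertices are its \emph{tips}. Adding a pendant vertex gives a \emph{dart} if it is attached to the spine, and a \emph{kite} if it is attached to a tip. A \emph{double house} is a $4$-cycle $c_1c_2c_3c_4$ together with two vertices that are joined to $c_1$, to $c_2$ and to each other. A \emph{dumbbell} consists of two disjoint triangles and one edge between them, its \emph{bridge}.

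\begin{lemma}\label{lem:forb}
The signed graph $\Sigma$ has the following properties.
\begin{enumerate}
\item[(a)] Every triangle has zero or two red edges, and every induced $4$-cycle has three.
\item[(b)] There is no induced dart, kite, double house, $K(2;3,1)$, $K(3;2,1)$ or $K(5;1,1)$.
\item[(c)] The centre of an induced claw $K_{1,3}$ has degree three.
\item[(d)] A vertex outside an induced path $v_1v_2v_3v_4v_5$ is joined to both or neither of $v_2$, $v_4$.
\item[(e)] A vertex outside an induced dumbbell is joined to both or neither of the ends of the bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
No cycle has exactly one red edge, since blue edges stay inside a cluster and red edges do not. A red triangle, or a $4$-cycle with an even number of red edges, has eigenvalue $-2$. This proves (a).

Recall that \emph{switching}, that is, conjugating by a diagonal $\pm1$ matrix, preserves eigenvalues. By (a), every cycle in a chordal induced subgraph has an even number of red edges, so such a subgraph can be switched to make all its edges positive. This applies to each graph in (b)--(e) except the double house, which can be switched so that $c_3c_4$ is its only negative edge. For each graph in (b), with these signs, Table~\ref{tab:vectors} gives a vector $x$ with $x^T\Sigma x<-\sqrt3\|x\|^2$.

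With positive edges, the claw, the path and the dumbbell have the following eigenvectors for $-\sqrt3$:
\[
(\sqrt3,-1,-1,-1),\qquad(1,-\sqrt3,2,-\sqrt3,1),\qquad(1,1,-1-\sqrt3,1+\sqrt3,-1,-1).
\]
So each of them supports a vector $x$, equal to the one above up to the signs of its entries, with $x^TQx=0$. Lemma~\ref{lem:hyp} then forces $(Qx)_z=0$ for every further vertex $z$. If $z$ violated (c), (d) or (e), then $(Qx)_z$ would be an integer plus or minus $\sqrt3$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{llrr}
\toprule
Graph & Entries of $x$ & $x^T\Sigma x$ & $\|x\|^2$\\
\midrule
dart & spine $4,1$; tips $-3,-3$; pendant $-2$, attached to the $4$ & $-68$ & $39$\\
kite & spine $1,1$; tips $-2,-1$; pendant $1$, attached to the $-2$ & $-14$ & $8$\\
double house & $3,3,-4,-4$ on $c_1,c_2,c_3,c_4$; $-2$ on the others & $-102$ & $58$\\
$K(2;3,1)$ & $2$, $-1$, $-2$ on $K_2$, $K_3$, $K_1$ respectively & $-26$ & $15$\\
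$K(3;2,1)$ & $1$, $-1$, $-2$ on $K_3$, $K_2$, $K_1$ respectively & $-16$ & $9$\\
$K(5;1,1)$ & $1$ on $K_5$; $-3$ on the others & $-40$ & $23$\\
\bottomrule
\end{tabular}
\caption{Vectors ruling out the graphs of Lemma~\ref{lem:forb}(b)}
\label{tab:vectors}
\end{table}

\subsection{Hexagons}

This subsection deals with the components of $\Sigma$ that contain an induced path whose edges are blue, red and blue.

\begin{lemma}\label{lem:hexagon}
If $u'uvv'$ is an induced path with $uv$ red and $u'u$, $vv'$ blue, then the component of $\Sigma$ containing it is a hexagon.
\end{lemma}

\begin{proof}
For $z$ off the path put $\sigma_z=\Sigma_{zu}+\Sigma_{zv}$ and $\tau_z=-\Sigma_{zu'}-\Sigma_{zv'}$. For $c=1,2$ let $x_c=c(e_u+e_v)-e_{u'}-e_{v'}$. Then
\[
x_1^TQx_1=4\sqrt3-6,\qquad x_2^TQx_2=10\sqrt3-16,\qquad(Qx_c)_z=c\sigma_z+\tau_z.
\]
By the Cauchy--Schwarz inequality, $(c\sigma_z+\tau_z)^2\leq\sqrt3\,x_c^TQx_c<4$. So $\sigma_z+\tau_z$ and $2\sigma_z+\tau_z$ both lie in $\{-1,0,1\}$. The row sums of $\Sigma$ give $\sum_z\sigma_z=i_u+i_v$ and $\sum_z\tau_z=2-i_u-i_v$, and hence
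\[
\sum_z(\sigma_z+\tau_z)=2,\qquad\sum_z(2\sigma_z+\tau_z)\geq2.
\]
As $|\tau_z|\leq2$, a vertex that contributes positively to either sum has one of three types.
\begin{itemize}
\item Type 1: $(\sigma_z,\tau_z)=(0,1)$. Then $z$ has a red edge to one of $u'$, $v'$, say $u'$, and is not joined to the other. If $z$ were joined to $u$ or $v$ then it would be joined to both, and $z$ and the path would form a kite. So $z$ has only one neighbour on the path.
\item Type 2: $(\sigma_z,\tau_z)=(-1,2)$. Then $z$ is joined to $u'$, to $v'$ and to exactly one of $u$, $v$.
\item Type 3: $(\sigma_z,\tau_z)=(1,-1)$. Then $z$ has exactly two edges to the path, both blue. They go to the same cluster, so their ends are $\{u,u'\}$ or $\{v,v'\}$.
\end{itemize}
If there are $n_j$ vertices of type $j$, then the two sums show that $n_1+n_2\geq2$ and $n_1+n_3\geq2$.

Suppose that $n_1=0$. Take a vertex $w$ of type 2, which we may assume is joined to $v$, so that $wvuu'$ is an induced $4$-cycle. Let $y$ have type 3. If $y$ is joined to $v$ and $v'$, then either $y$ is not joined to $w$ and $\{v,v',y,w,u\}$ induces a dart, or $y$ is joined to $w$ and the $4$-cycle forms a double house with $y$ and $v'$. So $y$ is joined to $u$ and $u'$. It is not joined to $w$, or else $\{u',y,u,w,v'\}$ would induce a kite. The same applies to a second vertex $y'$ of type 3. If $y$ and $y'$ are joined then they form a double house with the $4$-cycle, and otherwise $\{u,u',y,y',v\}$ induces a dart. Both are impossible.

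So there is a vertex $z$ of type 1, which we may assume is joined to $u'$. Applying Lemma~\ref{lem:forb}(d) to $zu'uvv'$ shows that every other vertex is joined to both or neither of $u'$ and $v$. Hence $n_3=0$, so there is a second vertex $z'$ of type 1, and it must be joined to $v'$. For $x=x_1-\frac12(e_z+e_{z'})$ we find that
\[
0\leq x^TQx=\tfrac92\sqrt3-8+\tfrac12\Sigma_{zz'}.
\]
Thus $zz'$ is a blue edge and we have an induced hexagon, whose blue edges lie in three different clusters.

By Lemma~\ref{lem:forb}(d), any further vertex joined to this hexagon is joined to three alternate vertices of it. These lie in different clusters, so the vertex has at least two red edges, and therefore has degree at least four. This contradicts Lemma~\ref{lem:forb}(c).
\end{proof}

\subsection{Suns}

For $m\geq3$, a \emph{sun} of size $m$ consists of a blue clique $K_m$, called its \emph{centre}, and $m$ disjoint \emph{outer} blue edges. Each vertex of the centre has red edges to both ends of its own outer edge, and there are no other edges.

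\begin{lemma}\label{lem:sun}
Every component of $\Sigma$ that contains a red edge is a hexagon or a sun.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hexagon} we may assume that the component has no induced blue--red--blue path.

For a red edge $uv$, let $P^+(u,v)$ and $P^-(u,v)$ be the sets of blue and red neighbours of $u$, other than $v$, that are not joined to $v$. A common neighbour of $u$ and $v$ has one blue and one red edge to them, so
\[
0\leq i_u+i_v=|P^+(u,v)|+|P^+(v,u)|-|P^-(u,v)|-|P^-(v,u)|-2.
\]
If $P^+(u,v)$ and $P^+(v,u)$ were both non-empty, we would have an induced blue--red--blue path or an induced $4$-cycle with two blue edges. So exactly one of them is empty. Write $v\to u$ if $P^+(v,u)$ is empty, in which case
\begin{equation}\label{eq:arrow}
N^+(v)\subseteq N^-(u)\setminus\{v\},\qquad 1\leq d^-(v)\leq d^+(v)<d^-(u),\qquad|P^+(u,v)|\geq|P^-(u,v)|+2.
\end{equation}

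Choose $u$ in the component with $r=d^-(u)$ as large as possible, and put $T=N^-(u)$. Then $v\to u$ for every $v\in T$, and so $r\geq2$. Thus $u$ has degree at least four and is not the centre of a claw.

\smallskip\noindent\emph{Step 1: $T$ is a blue clique.}
All edges inside $T$ are blue, because there are no red triangles. Suppose that $p,q\in T$ are not joined. Then $|P^-(u,p)|=r-1-d^+(p)$, and so $|P^+(u,p)|\geq r+1-d^+(p)$. Each vertex of $P^+(u,p)$ is joined to $q$, since there is no claw at $u$, and these edges are red. Counting $u$ as well, we get
\[
d^+(q)\geq d^-(q)\geq r+2-d^+(p).
\]
Both $N^+(p)$ and $N^+(q)$ lie in $T\setminus\{p,q\}$, so they share at least four vertices. These are pairwise joined, since there are no induced blue $4$-cycles. Together with $u$, $p$ and $q$ they induce $K(5;1,1)$, a contradiction.

\smallskip
Now fix $v\in T$ and put $Y=P^+(u,v)$. This is a blue clique because there is no claw at $u$. At most $d^-(v)-1\leq r-2$ blue neighbours of $u$ are joined to $v$, so $|Y|\geq i_u+2$.

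\smallskip\noindent\emph{Step 2: there are no edges between $Y$ and $T$.}
Suppose that $y\in Y$ is joined to $t\in T$, and take $y'\in Y\setminus\{y\}$. As $v\in P^+(t,y)$ we have $y\to t$, so $y'$ is joined to $t$. Thus $d^-(t)\geq3$ and $r\geq4$. If $y$ is joined to a second vertex $t'\in T$ then so is $y'$, for the same reason, and $\{u,t,t',y,y',v\}$ induces $K(3;2,1)$. Otherwise $u$, $t$, $y$ and three more vertices of $T$ induce $K(2;3,1)$.

\smallskip
Let $u'\in Y$ and put $T'=N^-(u')$. As $d^+(u')\geq|Y|\geq i_u+2$, we have $|T'|\geq2$. By Step 2 the sets $T$ and $T'$ are disjoint, so no vertex of $T'$ is joined to $u$. Hence $w\to u'$ for every $w\in T'$, and $N^+(w)$ is a non-empty subset of $T'$.

\smallskip\noindent\emph{Step 3: there are no edges between $T'$ and $T$.}
Any such edge $wt$, with $w\in T'$ and $t\in T$, is red. By the choice of $r$, there is some $t'\in T$ that is not joined to $w$. Then $t'\in P^+(t,w)$, so every such edge satisfies $w\to t$. Take $w'\in N^+(w)$. It is joined to $t$. It is not joined to $t'$, since $w'\to t'$ would force $w$ to be joined to $t'$. So $\{w,w',u',t,t'\}$ induces a kite, a contradiction.

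\smallskip
It follows that $u$ and two vertices of $T$, together with $u'$ and a blue edge in $T'$, induce a dumbbell with bridge $uu'$. Lemma~\ref{lem:forb}(e) now gives $r=2$, and shows that every blue neighbour of $u'$ other than $u$ is joined to $u$. By \eqref{eq:arrow}, the two vertices of $T$ are joined only to each other and to $u$. In particular $Y=N^+(u)$.

Since $u'\in Y$ was arbitrary, $Y\cup\{u\}$ is a blue clique on at least three vertices with no blue edges leaving it. Each of its vertices has the largest possible red degree, namely two, so the same argument applies to all of them. Therefore the component is a sun.
\end{proof}

\subsection{Completing the proof}

Each vertex of a hexagon, and each outer vertex of a sun, has $i_u=0$ and so lies in a cluster of size $d+1$. The centre of a sun of size $m$ lies in a cluster of size $d+m-2$. Hexagons and suns both have $-\sqrt3$ as an eigenvalue, so separating them requires estimates of order $1/d$.

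\begin{lemma}\label{lem:final}
If there are at least two clusters, then $G\cong X_d(\HH)$ for some template $\HH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sun}, some component of $\Sigma$ is a hexagon or a sun. In the first case let $x$ be the vector \eqref{eq:hexvec}. In the second case choose $u$ and $u'$ in the centre, with outer edges $tt'$ and $ww'$, and put
\[
x=e_t+e_{t'}+(1+\sqrt3)(e_u-e_{u'})-e_w-e_{w'}.
\]
This vector has $\|x\|^2=12+4\sqrt3$ and $\sum_Cs_C^2\leq8$. In both cases $\Sigma x=-\sqrt3x$, the sum $s_C$ is non-zero only on clusters of size $d+1$, and $\sum_Cs_C^2\leq\frac12\|x\|^2$.

As $x$ has six non-zero entries, Lemma~\ref{lem:a} gives $a\geq\alpha-o(1)$. So $a=\alpha+o(1)$ and $b=d-o(1)$, by \eqref{eq:arange} and \eqref{eq:long}. Since $Ax=Jx+\alpha x$, we have
\[
0\leq x^TMx=(d+1+2\alpha-a-b)\sum_Cs_C^2-(\alpha-a)(b-\alpha)\|x\|^2.
\]
The first bracket is $\sqrt3+o(1)$, so $\alpha-a\leq(\frac12\sqrt3+o(1))/d$. Using \eqref{eq:long} once more gives
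\begin{equation}\label{eq:69}
d-b\leq(d-\beta)+(\alpha-a)<\frac{6.9}{d}.
\end{equation}

Suppose that some cluster $C$ contains the centre of a sun or meets three hexagons, and write $|C|=d+1+i$. In either case at least $6+2i$ red edges leave $C$ for clusters of size $d+1$. Choose six of them, let $C_1,\ldots,C_j$ be the distinct clusters containing their other ends, and put
\[
f=\one_C-\tfrac1j(\one_{C_1}+\cdots+\one_{C_j}).
\]
As $j\leq6$, we have
\[
\frac1{\|f\|^2}\sum_{uv\ \mathrm{red}}(f_u-f_v)^2\geq\frac{6(1+1/j)^2+2i}{(d+1)(1+1/j)+i}\geq\frac7{d+1}.
\]
By Lemma~\ref{lem:b}, this contradicts \eqref{eq:69}.

So there are no suns and, as $G$ is connected, every cluster meets one or two hexagons. Every cluster therefore has size $d+1$. A vertex outside the hexagons has no red edges, and hence no blue edges. Thus $G\cong X_d(\HH)$, where the points of $\HH$ are the clusters and its triples are given by the hexagons.
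\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
There are infinitely many templates, so $(\alpha,\beta)$ is a spectral gap interval by Theorem~\ref{thm:gap}. Let $(a,b)$ be any spectral gap interval with $b-a\geq\beta-\alpha$. By Lemma~\ref{lem:negative} it contains $(\frac34,d-2)$. By Lemmas~\ref{lem:one} and \ref{lem:final}, all but finitely many of the graphs avoiding it have the form $X_d(\HH)$. These graphs have eigenvalues tending to $\alpha$ and to $\beta$, so neither number lies in $(a,b)$. Hence $(a,b)\subseteq(\alpha,\beta)$, and the two intervals are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $G$ has no eigenvalues in $(\alpha,\beta)$, so that $\eps=1$. By Lemmas~\ref{lem:one} and \ref{lem:final}, either $G\cong X_d(\HH)$ or the second largest eigenvalue of $G$ is at most $\alpha$. In the latter case the complement of $G$ is regular with least eigenvalue at least $-\sqrt3$. Doob and Cvetkovi\'c \cite[Theorem 2.5]{DC} proved that a connected regular graph with least eigenvalue greater than $-2$ is a complete graph or an odd cycle. Among odd cycles, only $C_3$ and $C_5$ have least eigenvalue at least $-\sqrt3$. So the complement of $G$ is a disjoint union of equal cliques, or of $3$-cycles and $5$-cycles.

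Conversely, the graphs with these complements have second largest eigenvalue at most $\frac12(\sqrt5-1)<\alpha$, and the graphs $X_d(\HH)$ are covered by Theorem~\ref{thm:gap}.
\end{proof}

\section{Conclusion}\label{sec:conc}

For large valency there is a single longest spectral gap interval, whereas for cubic graphs at least two intervals share the greatest length. The graphs realising the interval are also more varied than the thin families found by Guo and Royle. For example, if $\HH$ comes from a cubic graph $F$, then $\Lambda$ is the Laplacian matrix of the line graph of $F$. Its eigenvalues are $6$ and the numbers $3-\lambda$, where $\lambda$ is an eigenvalue of $F$. Theorem~\ref{thm:charpoly} therefore turns a family of cubic expanders into a family of $d$-regular expanders. So for large $d$ the interval $(\alpha,\beta)$ is also the longest one avoided by a family of expanders.

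The interval $(\alpha,\beta)$ is a maximal spectral gap interval for all large $d$, but it cannot be the longest for every $d$. When $d=15$ its length is about $13.930$, while the interval \eqref{eq:old} has length about $13.933$. Our proof is effective, but the threshold that it gives is very large and we have not computed it. It would be interesting to know whether Theorem~\ref{thm:longest} holds for all $d\geq16$, and to find the longest intervals for $4\leq d\leq15$.

\end{document}
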